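\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\rH{\mathrm{H}}
\newcommand\bH{\mathbf{H}}
\newcommand\bV{\mathbf{V}}
\newcommand\cH{\mathcal{H}}
\newcommand\cX{\mathcal{X}}
\DeclareMathOperator\IC{IC}
\DeclareMathOperator\IH{IH}
\DeclareMathOperator\Hom{Hom}

\begin{document}
\title[Hyperplane sections]{Hyperplane sections without the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $X$ is a smooth, complex projective variety and $\bH$ is the local
system formed by the middle cohomology of its smooth hyperplane sections.
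When $\bH$ is non-constant, a theorem of Brosnan says that its local
intersection cohomology measures how far the Betti numbers of the singular
sections are from being palindromic. The known proofs combine the
decomposition theorem with the Radon transform or with Hodge modules.

This note gives a proof that needs none of these. It consists of classical
Lefschetz theory and a dimension count on the conormal variety. I then
recover Brosnan's obstruction to flat, regular compactifications of
intermediate Jacobian fibrations, again without the decomposition theorem.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible, closed subvariety of the complex
projective space $P=\mathbb{P}^N$, of dimension $n+1\geq 2$. For a hyperplane
$H\in P^\vee$, set $Y_H:=X\cap H$. These sections are the fibers of a map
$p:\cX\to P^\vee$, where $\cX:=\{(x,H):x\in Y_H\}$. Being a projective bundle
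over $X$, the variety $\cX$ is smooth of dimension $N+n$. Let $U\subset P^\vee$
be the set of hyperplanes transverse to $X$, and let $\bH$ be the local system
$(R^np_*\Q)|_U$. Cohomology has rational coefficients, $b_j$ is the $j$-th
Betti number, and Tate twists are ignored.

Write $\IC\bH$ for the intermediate extension of $\bH[N]$ to $P^\vee$. The
stalks of its cohomology sheaves are the local intersection cohomology groups
\begin{equation}
  \IH^k_H\bH:=\cH^{k-N}(\IC\bH)_H .
\end{equation}
My aim is to give an elementary proof of the following computation of these
groups, which is the main theorem of Brosnan's note~\cite[Theorem 1.6]{Bro}.

\begin{theorem}\label{main}
Assume $\bH$ is non-constant. Then, for every $H\in P^\vee$ and every $k>0$,
$$\dim\IH^k_H\bH=b_{n+k}Y_H-b_{n-k}Y_H.$$
Moreover, $Rp_*\Q[N+n]$ is a direct sum of $\IC\bH$ and shifted constant
sheaves.
\end{theorem}

Brosnan deduces the first assertion from the second, which he quotes from
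Schnell~\cite[Theorem C]{Sch} (see also Theorem A there). Schnell's proof
uses Hodge modules and a computation of characteristic varieties. The
shortest proof I know of is Beilinson's~\cite{Bei}. It combines the
decomposition theorem~\cite{BBD} with Brylinski's theorem~\cite{Bry} that the
Radon transform is an equivalence on perverse sheaves modulo constant ones.

The proof in \S\ref{s.main} goes as follows. Once the classes coming from
$X$ are split off from $Rp_*\Q[n]$, what remains is a self-dual complex whose
stalks have the dimensions in the theorem. This complex satisfies the support
condition defining an intersection complex, essentially because the conormal
variety of $X$ is irreducible of dimension $N-1$. The only Hodge-theoretic
input is Hard Lefschetz for the one variety $X$. As a result, the proof also
works modulo almost every prime (see \S\ref{s.ex}).

\begin{remark}\label{nonconst}
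In~\cite{Bro}, $n$ is odd and $\bH$ is viewed as a variation of Hodge
structure. The two meanings of ``non-constant'' agree. If the monodromy is
trivial, the Picard--Lefschetz formula forces all vanishing cycles to be zero,
and then $\bH$ is the constant variation $\rH^n(X)$.
\end{remark}

The application in~\cite{Bro} concerns a smooth, proper morphism
$\pi:W\to U$. A \emph{regular compactification} of $\pi$ is a proper extension
$\bar\pi:\overline W\to P^\vee$, where $\overline W$ is smooth, irreducible and
contains $W$ as a dense open subset. To pass from $\bH$ to the fibers of
$\bar\pi$, Brosnan uses a well-known part of the decomposition
theorem~\cite[Theorem 1.3]{Bro}. I do not reprove that statement in general.
In \S\ref{s.transfer}, I derive the case needed for hyperplane sections from
the global invariant cycle theorem.

\begin{theorem}\label{transfer}
Assume $\bH$ is non-constant and is a direct factor of $R^r\pi_*\Q$. Let
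$\bar\pi$ be a regular compactification of $\pi$. Then, for $k>0$, the sheaf
$\cH^{k-N}(\IC\bH)$ is a direct factor of $R^{r+k}\bar\pi_*\Q$.
\end{theorem}

Together, the two theorems give the obstruction~\cite[Corollary 1.7]{Bro}.

\begin{corollary}\label{obstruction}
Let $n$ be odd. Assume that the intermediate Jacobians of the smooth
hyperplane sections form a non-constant abelian scheme $\pi:J\to U$ with a
flat, regular compactification $\bar\pi:\bar J\to P^\vee$. Then
$b_{n+k}Y_H=b_{n-k}Y_H$ for all $H\in P^\vee$ and all $k\geq2$. The same holds
for $k=1$ if the fiber $\bar J_H$ is irreducible.
\end{corollary}

\begin{proof}
Let $g$ be the relative dimension of $\pi$. Poincar\'e duality gives
$R^{2g-1}\pi_*\Q\cong\bH$, so $\cH^{k-N}(\IC\bH)$ embeds in
$R^{2g-1+k}\bar\pi_*\Q$ for $k>0$. By flatness, the latter sheaf is zero for
$k\geq 2$. For $k=1$, compose the embedding with the trace
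$R^{2g}\bar\pi_*\Q\to\Q$. The composite maps to a constant sheaf and vanishes
on $U$, so it is zero. On the stalk at $H$, the trace is evaluation on the
fundamental cycle of $\bar J_H$, which is injective when $\bar J_H$ is
irreducible. In that case $\IH^1_H\bH=0$. Now apply Theorem~\ref{main}.
\end{proof}

\subsection*{Acknowledgments}
Several ingredients are due to others. The splitting in Lemma~\ref{split} is
a variant of one by Dutta, Mattei and Shinder~\cite[Proposition 2.4]{DMS}.
They use it to recognize intersection complexes, with integer coefficients, for
families of curves and for hyperplane sections of cubic $4$-folds.
Lemma~\ref{slice} is a standard fact, due to Kato for hypersurfaces in
projective space (see~\cite{MPT}). The use of vanishing cycles in codimension
one appears in~\cite{BFNP}. Fakhruddin's appendix to that paper treats
sufficiently ample embeddings by bounding the locus of non-isolated
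singularities. Both of those arguments start from the decomposition theorem.
The conormal variety appears in~\cite{Sch} as a characteristic variety. The
idea of moving a direct factor from one compactification to another is close
to that of Hone and Williamson~\cite{HW}.

What is added here is the count in Proposition~\ref{count}, which applies to
every embedding with $\bH$ non-constant, and the observation that it makes both
the decomposition theorem and the Radon transform unnecessary.

\section{Proof of Theorem~\ref{main}}\label{s.main}

Let $h\in\rH^2(X)$ be the hyperplane class, and let
$D:=R\mathcal{H}om(-,\Q_{P^\vee})$, which is Verdier duality up to a shift.
I use the following textbook facts. For (a)--(c), see \cite[\S3.1]{Laz}
and~\cite[Chapters 1--3]{Voi}.

\begin{enumerate}
\item[(a)] An affine variety of dimension $d$, smooth or not, has no
cohomology in degrees above $d$. In particular (weak Lefschetz),
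$\rH^j(X)\cong\rH^j(Y_H)$ for all $j<n$ and all $H$.

\item[(b)] (Hard Lefschetz) For $k\geq0$, the map
$h^{k+1}:\rH^{n-k}(X)\to\rH^{n+k+2}(X)$ is bijective.

\item[(c)] Let $\ell\subset P^\vee$ be a general line. The monodromy group of
$\bH$ is generated by the local monodromies at the points
$H\in\ell\setminus U$. For such an $H$, the section $Y_H$ is obtained, up to
homotopy, from a nearby smooth section $Y'$ by attaching one $(n+1)$-cell.
If the class $\delta\in\rH_n(Y')$ of the attaching sphere is zero, then the
local monodromy at $H$ is trivial.

\item[(d)] Let $M$ be a constructible complex on $P^\vee$ with $DM\cong M$,
whose restriction to $U$ is a local system $\bV$ in degree $0$. If the
support of $\cH^k(M)$ has codimension $>k$ for all $k>0$, then
$M[N]\cong\IC\bV$.
\end{enumerate}

Fact (d) is the axiomatic description of $\IC\bV$
in~\cite[Proposition 2.1.9]{BBD}. Its hypothesis is the condition on stalks,
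and the condition on costalks follows by duality.

Set $K:=Rp_*\Q[n]$. Then $\cH^k(K)_H=\rH^{n+k}(Y_H)$, and Poincar\'e duality
on $\cX$ gives $DK\cong K$.

\begin{lemma}\label{split}
We have $K\cong T\oplus M$, where $T$ is a sum of shifted constant sheaves,
$DM\cong M$, and
\begin{equation}\label{stalk}
  \dim\cH^k(M)_H=b_{n+k}Y_H-b_{n-|k|}X\qquad\text{for all $k$ and $H$.}
\end{equation}
\end{lemma}

\begin{proof}
For $k\geq0$, set $T^{-k}:=\rH^{n-k}(X)$ and $T^k:=h^k\rH^{n-k}(X)$. By (b),
both have dimension $b_{n-k}X$, and $(a,b)\mapsto\int_Xabh$ is a perfect
pairing between them. Let $T$ be the constant complex
$\bigoplus_{k\in\mathbb{Z}}T^k[-k]$ on $P^\vee$. Since
$\Hom(\Q[-k],K)=\rH^{n+k}(\cX)$, pulling classes back to $\cX$ defines a map
$\alpha:T\to K$. Let $\beta:K\to DT$ be its dual.

At a point $H\in U$, the map $\beta\alpha$ is given, up to sign, by the
perfect pairing $\int_{Y_H}ab=\int_Xabh$. Since $T$ and $DT$ have constant
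cohomology sheaves, $\beta\alpha$ is an isomorphism everywhere. So
$K\cong T\oplus M$, with $M$ isomorphic both to the cone of $\alpha$ and to the
fiber of $\beta$. These two are dual to each other, so $DM\cong M$. Taking
stalks gives~\eqref{stalk}.
\end{proof}

Let $\Sigma_k$ be the constructible set of points where $\cH^k(M)$ has
non-zero stalk. By~\eqref{stalk}, weak Lefschetz and Poincar\'e duality,
$\Sigma_k$ does not meet $U$ for $k\neq0$. To bound its dimension, consider the
conormal variety
$$C:=\{(x,H)\in\cX: H\text{ is tangent to $X$ at $x$}\}.$$
Its fiber $C_H$ over $H$ is the set of points where $H$ fails to be transverse
to $X$.

\begin{lemma}\label{slice}
If $k\geq2$ and $H\in\Sigma_k$, then $\dim C_H\geq k-1$.
\end{lemma}

\begin{proof}
Set $Y:=Y_H$ and $c:=k-1$, and suppose $\dim C_H<c$. We must show that
$b_{n+k}Y=b_{n-k}X$. If $Y=X$, then $C_H=X$, so $k>n+2$ and both sides are
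zero. Both sides are also zero if $Y\neq X$ and $k>n$. So assume $Y\neq X$
and $k\leq n$.

Cut $Y$ with $c$ general hyperplanes. The result $Z$ misses $C_H$. By Bertini,
it is a compact submanifold of codimension $c$ in the manifold
$Y\setminus C_H$. The complement $Y\setminus Z$ is a union of $c$ affine open
sets. By (a) and Mayer--Vietoris, it has no cohomology in degrees
$\geq n+c=n+k-1$. Hence, using excision and the Thom isomorphism,
$$\rH^{n+k}(Y)\cong\rH^{n+k}(Y,Y\setminus Z)\cong\rH^{n-k+2}(Z).$$
As $\dim Z=n-k+1$, Poincar\'e duality gives $b_{n-k+2}Z=b_{n-k}Z$. Finally,
$b_{n-k}Z=b_{n-k}X$ by weak Lefschetz, applied first to the general hyperplanes
and then to $H$.
\end{proof}

\begin{proposition}\label{count}
If $\bH$ is non-constant, then $\dim\Sigma_k<N-k$ for all $k>0$.
\end{proposition}

\begin{proof}
The hypothesis rules out $X=P$. So $C$ is a $\mathbb{P}^{N-n-2}$-bundle over
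$X$, and is irreducible of dimension $N-1$. Its image in $P^\vee$ is the dual
variety $X^\vee=P^\vee\setminus U$, which is therefore irreducible too.

First take $k=1$. By (c), a general line contains a point $H\in X^\vee$ with
$\delta\neq0$. Attaching a cell along a non-zero class does not change
$b_{n+1}$. So $b_{n+1}Y_H=b_{n+1}Y'=b_{n-1}X$, that is, $H\notin\Sigma_1$.
Thus a general line meets $X^\vee\setminus\Sigma_1$. It follows that $X^\vee$
is a hypersurface and that $X^\vee\setminus\Sigma_1$ is dense in it. As
$\Sigma_1$ is constructible, $\dim\Sigma_1<N-1$.

Now take $k\geq2$. Since $\dim C=\dim X^\vee$, the map $C\to X^\vee$ has finite
fibers over a dense open set. By Lemma~\ref{slice}, its fibers over $\Sigma_k$
have dimension at least $k-1\geq1$. So the preimage of $\Sigma_k$ lies in a
proper closed subset of $C$, and
$$\dim\Sigma_k+(k-1)\leq N-2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
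The restriction of $M$ to $U$ is a local system $\bV$ in degree $0$, and
$\bH\cong T^0\oplus\bV$. By Lemma~\ref{split}, Proposition~\ref{count} and (d),
we have $M[N]\cong\IC\bV$. Therefore
\begin{equation}\label{ICM}
  \IC\bH\cong(T^0\oplus M)[N],
\end{equation}
which proves the second assertion. For $k>0$, it also gives
$\IH^k_H\bH\cong\cH^k(M)_H$. By~\eqref{stalk} and (a), this space has dimension
$b_{n+k}Y_H-b_{n-k}Y_H$.
\end{proof}

\section{Proof of Theorem~\ref{transfer}}\label{s.transfer}

The global invariant cycle theorem~\cite[Th\'eor\`eme 4.1.1]{Del} says the
following. If $z:Z_U\to U$ is smooth and proper, and $Z$ is a smooth
compactification of $Z_U$, then $\rH^e(Z)\to\rH^0(U,R^ez_*\Q)$ is surjective for
all $e$.

\begin{proof}
Take $Z_U:=p^{-1}(U)\times_UW$. Let $Z$ be a resolution of its closure in
$\cX\times_{P^\vee}\overline W$ which is an isomorphism over $U$, and write
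$z:Z\to P^\vee$ for the projection. A class $\gamma\in\rH^{n+r}(Z)$ defines a
morphism
$$K\longrightarrow Rz_*\Q[n]\xrightarrow{\ \cup\gamma\ }Rz_*\Q[2n+r]
\longrightarrow R\bar\pi_*\Q[r].$$
Here the first arrow is pullback along $Z\to\cX$ and the last is the Gysin map
of $Z\to\overline W$. At $H\in U$, the induced map
$\rH^n(Y_H)\to\rH^r(W_H)$ is the action of the correspondence
$\gamma|_{Y_H\times W_H}$.

By K\"unneth and Poincar\'e duality, every homomorphism $\bH\to R^r\pi_*\Q$ is
the action of a section of $R^{n+r}z_*\Q$ over $U$. By the theorem above, it is
therefore induced by a morphism $K\to R\bar\pi_*\Q[r]$. Exchanging $\cX$ and
$\overline W$, every homomorphism $R^r\pi_*\Q\to\bH$ is induced by a morphism
$R\bar\pi_*\Q[r]\to K$.

Apply this to the inclusion of $\bH$ and to a retraction onto it. We get maps
$M\to R\bar\pi_*\Q[r]\to M$ whose composite is the identity over $U$. Since
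$M[N]\cong\IC\bV$ has no non-zero perverse subobject supported outside
$U$~\cite[Corollaire 1.4.25]{BBD}, the composite is the identity. So $M$ is a
direct factor of $R\bar\pi_*\Q[r]$. Now take cohomology sheaves and
use~\eqref{ICM}.
\end{proof}

\section{Examples}\label{s.ex}

\subsection*{Surfaces}
For a smooth cubic surface in $\mathbb{P}^3$, the set $\Sigma_1$ consists of
the planes containing one of the $27$ lines. It has codimension $2$, so the
bound in Proposition~\ref{count} is attained. For the Veronese surface in
$\mathbb{P}^5$, we have $\bH=0$, and $\Sigma_1$ is the set of pairs of distinct
lines, which has codimension $1$. Such a pair has $b_2-b_0=1$, so the hypothesis
of Theorem~\ref{main} cannot be dropped.

\subsection*{Finite coefficients}
Nothing in \S\ref{s.main} depends on the coefficient field except (b) and the
non-constancy of $\bH$. So Theorem~\ref{main} holds over any field for which
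these two conditions hold. If $\bH$ is non-constant over $\Q$, this includes
the prime fields of all but finitely many characteristics. The decomposition
theorem is false in general for such coefficients.

\end{document}
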